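\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ess}{\mathfrak{S}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title[A short proof of the absence of atoms]{A short proof that the matching measure of an infinite transitive graph has no atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bencs and M\'esz\'aros showed that infinite connected vertex-transitive graphs have atomless matching measure. We give a short, self-contained proof. It rests on the Heilmann--Lieb inequality and on the fact that a polynomial whose real part is bounded below on a half-plane has degree at most one. We also reprove their theorems on the atoms of unimodular random graphs, and show that their upper bound on the mass of an atom is always attained, which answers one of their questions.
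\end{abstract}

\maketitle

\section{Introduction}

We begin with the definition of the \emph{matching measure}. All graphs are simple and countable, with degrees bounded by a constant $D$. For a vertex $o$ of a graph $G$, the vertices of the \emph{path tree} $T(G,o)$ are the finite self-avoiding paths of $G$ starting at $o$, and each path is joined to its extensions by one vertex. Let $A$ be the adjacency operator of this tree; it is self-adjoint and $\|A\|\le D$. We write $\chi_P$ for the unit vector at the path $P$, and we identify $o$ with the one-vertex path. The matching measure $\nu_{G,o}$ is the probability measure on $[-D,D]$ whose $n$th moment is $\langle A^n\chi_o,\chi_o\rangle$ for every $n$.

With $G$ in place of its path tree, the same definition gives the spectral measure of $G$, which can be purely atomic even for an infinite Cayley graph~\cite{GZ}. The main theorem of Bencs and M\'esz\'aros~\cite{BM} says that the matching measure behaves very differently. Our purpose is to give it a short proof.

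\begin{theorem}[Bencs, M\'esz\'aros~\cite{BM}]\label{thm:main}
If $G$ is infinite, connected and vertex-transitive, then $\nu_{G,o}(\{\theta\})=0$ for every vertex $o$ and every $\theta\in\mathbb{R}$.
\end{theorem}

The same setup also handles \emph{unimodular random rooted graphs}, which are defined in Section~\ref{sec:unimod}. For a set $S$ of vertices, $\partial S$ denotes the set of vertices outside $S$ that are adjacent to $S$. A graph is \emph{non-amenable} if $\inf|\partial S|/|S|>0$, where $S$ ranges over the finite non-empty sets of vertices.

\begin{theorem}[Bencs, M\'esz\'aros~\cite{BM}]\label{thm:finite}
If $(G,o)$ is unimodular, ergodic and almost surely non-amenable, then the set of atoms of $\mathbb{E}\nu_{G,o}$ is finite.
\end{theorem}

This follows from a formula for the mass of an atom. Fix $\theta\in\mathbb{R}$, and call a vertex $u$ \emph{essential} in $G$ if $\nu_{G,u}(\{\theta\})>0$. Let $\ess$ be the set of essential vertices, and for $u\in\ess$, let $\mathcal{C}_u$ be the component of $u$ in the induced subgraph $G[\ess]$.

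\begin{theorem}\label{thm:formula}
If $(G,o)$ is unimodular, then almost surely all components of $G[\ess]$ are finite, and
\[\mathbb{E}\nu_{G,o}(\{\theta\})=\mathbb{E}\mathbf{1}(o\in\ess)|\mathcal{C}_o|^{-1}-\mathbb{P}(o\in\partial\ess).\]
\end{theorem}

For trees, Theorems~\ref{thm:finite} and~\ref{thm:formula} are due to Salez~\cite{Salez}. For general graphs, \cite[Theorem~1.3]{BM} gives the finiteness of the components, the inequality $\le$, and equality at $\theta=0$. Equality for all $\theta$ was asked for in \cite[Question~7.2]{BM}.

The matching measure goes back to Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{ACFK}, who used it to study the roots of the matching polynomial of Heilmann and Lieb~\cite{HL}. Its atoms are governed by extensions of \emph{Gallai's lemma}: if every vertex of a finite connected graph is missed by some maximum matching, then a maximum matching misses just one vertex. Continuing the work of Godsil~\cite{Godsil95}, Ku and Chen~\cite{KC} extended this lemma to all roots of the matching polynomial, and concluded that the roots are simple for finite connected transitive graphs. Ab\'ert, Csikv\'ari and Hubai~\cite{ACH} then obtained Theorem~\ref{thm:main} for local limits of finite transitive graphs. As in~\cite{BM}, we deduce the general case from an infinite version of Gallai's lemma.

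\begin{lemma}\label{lem:gallai}
Let $C$ be a finite or infinite set of essential vertices of $G$ such that $G[C]$ is connected. Then
\[\sum_{u\in C}\nu_{G,u}(\{\theta\})\le 1.\]
\end{lemma}

For $C=V(G)$, this is proved with equality in \cite[Lemma~1.9]{BM}. That proof divides the vertices into essential, neutral and positive ones, and establishes a series of stability lemmas on how the types change when vertices are deleted. It then computes the total mass lost in a deletion, using a Christoffel--Darboux formula and an interchange of a limit with a sum over all paths. We know of no other earlier proof of Theorem~\ref{thm:main}. For finite graphs, Spier~\cite{Spier} simplified the theory by means of multivariate matching polynomials and continued fractions, again through a Christoffel--Darboux formula and a stability lemma.

Our proof of Lemma~\ref{lem:gallai} needs none of these steps. They are replaced by Lemma~\ref{lem:key}, in which we shift the variables of the matching polynomial on a finite set of vertices and apply the Heilmann--Lieb inequality once. Two older ideas lie behind this. A classical proof of Gallai's lemma shows that the relation ``no maximum matching misses both $v$ and $w$'' propagates from the edges to all pairs of vertices (see \cite[Section~3.1]{LP}), and we follow that outline. The principle that a zero-free half-plane restricts which coefficients of a polynomial can vanish comes from Choe, Oxley, Sokal and Wagner~\cite{COSW} and Br\"and\'en~\cite{Branden}, although we use none of their theorems.

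Section~\ref{sec:pre} contains the standard facts that we need, with proofs. Lemma~\ref{lem:gallai} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:gallai}, and a reader interested only in the main theorem can stop there. Theorems~\ref{thm:finite} and~\ref{thm:formula} are proved in Section~\ref{sec:unimod}, and Section~\ref{sec:remarks} has some closing remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Finite graphs and the matching polynomial}

For a finite graph $G$ and complex numbers $\zz=(z_v)_{v\in V(G)}$, let
\[\mu(G,\zz)=\sum_M(-1)^{|M|}\prod_{v\notin V(M)}z_v,\]
where $M$ runs over the matchings of $G$, and $V(M)$ is the set of vertices that $M$ covers. The graph with no vertices has $\mu=1$. When all $z_v$ equal $z$, we get the usual matching polynomial $\mu(G,z)$. Sorting the matchings by the partner of a vertex $u$, if it has one, gives
\begin{equation}\label{eq:rec}
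\mu(G,\zz)=z_u\,\mu(G-u,\zz)-\sum_{v\sim u}\mu(G-u-v,\zz).
\end{equation}
If $z_v=z+\lambda$ on a set $S$ and $z_v=z$ elsewhere, then expanding the products gives
\begin{equation}\label{eq:shift}
\mu(G,\zz)=\sum_{K\subseteq S}\lambda^{|K|}\mu(G-K,z).
\end{equation}

\begin{lemma}[Heilmann, Lieb~\cite{HL}]\label{lem:HL}
If $\im z_v>0$ for all $v$, then $\mu(G,\zz)\ne0$, and for every vertex $u$,
\[\im\frac{\mu(G,\zz)}{\mu(G-u,\zz)}\ge\im z_u.\]
\end{lemma}
\begin{proof}
By induction on $|V(G)|$, we have $\mu(G-u,\zz)\neq0$, and each of the ratios $\mu(G-u-v,\zz)/\mu(G-u,\zz)$ has negative imaginary part. Dividing \eqref{eq:rec} by $\mu(G-u,\zz)$ gives the inequality, which implies $\mu(G,\zz)\ne0$.
\end{proof}

\subsection{Exhaustion by finite graphs}

From now on, $G$ may be infinite or disconnected, and $(G_n)$ is an increasing sequence of finite induced subgraphs with union $G$. The finite case of the next lemma is Godsil's path tree identity~\cite{Godsil81}.

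\begin{lemma}\label{lem:tree}
Let $A$ be the adjacency operator of $T(G,u)$, let $P$ be a path starting at $u$, and let $\im z>0$. Then
\[\langle(z-A)^{-1}\chi_u,\chi_P\rangle=\lim_{n\to\infty}\frac{\mu(G_n-P,z)}{\mu(G_n,z)}.\]
\end{lemma}
\begin{proof}
Suppose first that $G$ is finite, and put $g(P)=\mu(G-P,z)/\mu(G,z)$. Let $P^-$ be $P$ without its last vertex. Applying \eqref{eq:rec} to that vertex in $G-P^-$, we get $g(P^-)=zg(P)-\sum_Qg(Q)$, where $Q$ runs over the extensions of $P$ by one vertex. For $P=u$, the left side is $1$. These equations say that $(z-A)g=\chi_u$, as required.

In general, let $A_n$ be the adjacency operator of the subtree $T(G_n,u)$, extended by zero. The subtrees increase to $T(G,u)$ and $\|A_n\|\le D$, so $A_n\to A$ strongly. The lemma follows from the finite case, because
\[\|(z-A_n)^{-1}\chi_u-(z-A)^{-1}\chi_u\|\le\frac{\|(A_n-A)(z-A)^{-1}\chi_u\|}{\im z}\to0.\qedhere\]
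\end{proof}

Let $s_{G,u}(z)=\langle(z-A)^{-1}\chi_u,\chi_u\rangle=\int(z-x)^{-1}\,d\nu_{G,u}(x)$. For a finite set of vertices $K=\{k_1,\dots,k_m\}$, telescoping and the case $P=u$ of the lemma give
\begin{equation}\label{eq:sK}
s_{G,K}(z):=\lim_{n\to\infty}\frac{\mu(G_n-K,z)}{\mu(G_n,z)}=\prod_{j=1}^m s_{G-\{k_1,\dots,k_{j-1}\},k_j}(z),
\end{equation}
in whatever order $K$ is listed. In the limit, \eqref{eq:rec} becomes
\begin{equation}\label{eq:srec}
1=z\,s_{G,u}(z)-\sum_{v\sim u}s_{G,\{u,v\}}(z).
\end{equation}

\subsection{Joint atoms}

In the rest of the paper, $z=\theta+it$, where $\theta$ is real and $t>0$. We usually omit the argument of $s_{G,K}$. Since $|it/(z-x)|\le1$ for real $x$, dominated convergence shows that $it\,s_{G,u}\to\nu_{G,u}(\{\theta\})$ as $t\to0$. Hence, by \eqref{eq:sK},
\begin{equation}\label{eq:aK}
a_K:=\lim_{t\to0}\,(it)^{|K|}s_{G,K}=\prod_{j=1}^m\nu_{G-\{k_1,\dots,k_{j-1}\},k_j}(\{\theta\}).
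\end{equation}
We abbreviate $a_{\{u\}}=\nu_{G,u}(\{\theta\})$ to $a_u$, and $a_{\{u,v\}}$ to $a_{uv}$. Note that $a_\emptyset=1$.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[(i)]
\item If $K\subseteq L$, then $0\le a_L\le a_K$.
\item If $u$ and $v$ are adjacent, then $a_{uv}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), list $L$ starting with the elements of $K$, and note that each factor in \eqref{eq:aK} lies in $[0,1]$. For (ii), multiply \eqref{eq:srec} by $(it)^2$ and let $t\to0$. This gives $\sum_{v\sim u}a_{uv}=0$, and all the terms are non-negative.
\end{proof}

\section{Gallai's lemma and transitive graphs}\label{sec:gallai}

\begin{lemma}\label{lem:key}
Let $u$ be an essential vertex, and let $S$ be a finite set of other vertices such that $a_{uv}=0$ for all $v\in S$. Then $a_{vw}=0$ for all distinct $v,w\in S$, and
\[a_u+\sum_{v\in S}a_v\le1.\]
\end{lemma}
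\begin{proof}
Consider the polynomial $q(x)=\sum_{K\subseteq S}a_Kx^{|K|}$, whose coefficients are non-negative. Fix a complex $x$ with $\re x>-1$. Set $z_v=z+itx$ for $v\in S$, and $z_v=z$ otherwise. All of these numbers have positive imaginary part, and $\im z_u=t$. So, once $G_n$ contains $S$ and $u$, Lemma~\ref{lem:HL} gives
\[\re\frac{\mu(G_n,\zz)}{it\,\mu(G_n-u,\zz)}\ge1.\]
Let first $n\to\infty$ and then $t\to0$. By \eqref{eq:shift}, \eqref{eq:sK} and \eqref{eq:aK},
\[\frac{\mu(G_n,\zz)}{\mu(G_n,z)}\to q(x),\qquad
\frac{it\,\mu(G_n-u,\zz)}{\mu(G_n,z)}\to\sum_{K\subseteq S}a_{K\cup\{u\}}x^{|K|}=a_u,\]
where the terms with $K\ne\emptyset$ vanish by the hypothesis and Lemma~\ref{lem:basic}(i). Since $a_u>0$, we conclude that
\begin{equation}\label{eq:key}
\re q(x)\ge a_u\qquad\text{whenever }\re x>-1.
\end{equation}

Suppose that $q$ has degree $d\ge2$. The ray $x=re^{i\pi/d}$, $r>0$, lies in this half-plane, and $x^d=-r^d$ on it. Thus $\re q(x)\to-\infty$ along the ray, contradicting \eqref{eq:key}. Therefore
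\[q(x)=1+x\sum_{v\in S}a_v.\]
The coefficient of $x^2$ is the sum of the non-negative numbers $a_{vw}$, so they all vanish. Letting $x\to-1$ in \eqref{eq:key} gives the inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gallai}]
We show that $a_{vw}=0$ for all distinct $v,w\in C$, by induction on their distance in $G[C]$. At distance one, this is Lemma~\ref{lem:basic}(ii). Otherwise, let $u$ be an inner vertex of a shortest path from $v$ to $w$ in $G[C]$. Then $u$ is essential and $a_{uv}=a_{uw}=0$, so Lemma~\ref{lem:key} with $S=\{v,w\}$ gives $a_{vw}=0$.

Now Lemma~\ref{lem:key} applies to any $u\in C$ and any finite $S\subseteq C\setminus\{u\}$. Hence all finite partial sums of $\sum_{v\in C}a_v$ are at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By transitivity, $a_v=a_o$ for all $v$. If $a_o>0$, then Lemma~\ref{lem:gallai} applies to $C=V(G)$, and says that infinitely many copies of $a_o$ add up to at most $1$. This is impossible.
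\end{proof}

The finite form of Gallai's lemma, which we use in the next section, also follows.

\begin{cor}[Ku, Chen~\cite{KC}]\label{cor:simple}
If $G$ is finite and connected, and all its vertices are essential, then $\theta$ is a simple root of its matching polynomial.
\end{cor}
\begin{proof}
The linear term of \eqref{eq:shift} with $S=V(G)$ gives
\begin{equation}\label{eq:deriv}
\mu'(G,z)=\sum_{v\in V(G)}\mu(G-v,z).
\end{equation}
So the multiplicity of $\theta$ is $\lim_{t\to0}it\,\mu'(G,z)/\mu(G,z)=\sum_va_v$. This integer lies in $(0,1]$ by Lemma~\ref{lem:gallai}.
\end{proof}

\section{Unimodular graphs}\label{sec:unimod}

A random connected rooted graph $(G,o)$ is \emph{unimodular} if it obeys the \emph{Mass-Transport Principle}: whenever each vertex $u$ sends a mass $f(G,u,v)\ge0$ to each vertex $v$, with $f$ measurable and invariant under isomorphisms, the expected mass sent by $o$ equals the expected mass received by $o$. It is \emph{ergodic} if every measurable function of $(G,o)$ that does not depend on the root is almost surely constant. See~\cite{AL} for background.

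The next two subsections construct the transport that proves Theorem~\ref{thm:formula}. They apply to an arbitrary graph $G$.

\subsection{Deleting non-essential vertices}

The arguments in this subsection follow Godsil~\cite{Godsil95} and \cite[Sections~3.1 and~5]{BM}.

\begin{lemma}\label{lem:delete}
If $v\in\ess$ and $W\cap\ess=\emptyset$, then $v$ is essential in $G-W$.
\end{lemma}
\begin{proof}
For any vertex $u$, let $f_u$ be the orthogonal projection of $\chi_u$ to the $\theta$-eigenspace of $T(G,u)$. Then $\|f_u\|^2=f_u(u)=a_u$, so $f_w=0$ for $w\in W$. By the spectral theorem and Lemma~\ref{lem:tree}, we have $f_u(P)=\lim_{t\to0}it\,s_{G,V(P)}$, which depends only on the vertex set of $P$. Reversing paths, we see that $f_v$ vanishes at every path ending in $W$. Every vertex of $T(G,v)$ on the outer boundary of the subtree $T(G-W,v)$ is such a path. Hence the restriction of $f_v$ is a square-summable $\theta$-eigenvector of $T(G-W,v)$. It is not orthogonal to $\chi_v$, so $\nu_{G-W,v}(\{\theta\})>0$.
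\end{proof}

\begin{lemma}\label{lem:out}\hfill
\begin{enumerate}[(i)]
\item For every finite $W\subseteq\partial\ess$, we have $s_{G,W}=O(t^{|W|})$ as $t\to0$.
\item For $w\in\partial\ess$ and $v\sim w$, the limit $m(w,v)=-\lim_{t\to0}s_{G,\{v,w\}}$ exists and is non-negative. It vanishes unless $v\in\ess$, and $\sum_{v\sim w}m(w,v)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w\in\partial\ess$, and let $U$ be a set of non-essential vertices with $w\notin U$. Applying \eqref{eq:sK} and \eqref{eq:srec} in $G-U$, we get
\[-\frac{it}{s_{G-U,w}}=-itz+\sum_{v\sim w,\ v\notin U}it\,s_{G-U-w,v}\ \to\sum_{v\sim w,\ v\notin U}\nu_{G-U-w,v}(\{\theta\}).\]
The limit is positive by Lemma~\ref{lem:delete}, as $w$ has a neighbor in $\ess$. So $-s_{G-U,w}/(it)$ has a finite positive limit. Together with \eqref{eq:sK}, this proves (i). For (ii), write
\[-s_{G,\{v,w\}}=\frac{-s_{G,w}}{it}\cdot it\,s_{G-w,v}=it\,s_{G,v}\cdot\frac{-s_{G-v,w}}{it}.\]
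The first product has a finite non-negative limit. If $v\notin\ess$, then the second product tends to $0$. Finally, letting $t\to0$ in \eqref{eq:srec} at the vertex $w$ gives $\sum_{v\sim w}m(w,v)=1$.
\end{proof}

\subsection{An identity}

\begin{lemma}\label{lem:in}
Let $C$ be a finite component of $G[\ess]$. Then $\theta$ is a simple root of the matching polynomial of $C$, and
\[\sum_{v\in C}a_v+\sum_{vw}m(w,v)=1,\]
where the second sum is over the edges $vw$ with $v\in C$ and $w\in\partial C$.
\end{lemma}
\begin{proof}
We have $\partial C\subseteq\partial\ess$, and $C$ is a component of $G-\partial C$. So the root is simple by Lemma~\ref{lem:delete} and Corollary~\ref{cor:simple}.

Let $K\subseteq C\cup\partial C$. Sort the matchings of $G_n-K$ by the set $M$ of their edges between $C$ and $\partial C$. Dividing by $\mu(G_n,z)$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:cut}
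s_{G,K}=\sum_M(-1)^{|M|}\,\mu(C-K-V(M),z)\;s_{G,\,C\cup K\cup V(M)},
\end{equation}
where $M$ runs over the finitely many matchings between $C\setminus K$ and $\partial C\setminus K$.

We claim that
\[s_{G,C\cup W}=O(t^{|W|-1})\qquad\text{for all }W\subseteq\partial C.\]
We use downward induction on $|W|$, taking $K=W$ in \eqref{eq:cut}. The left side is $O(t^{|W|})$ by Lemma~\ref{lem:out}(i). So is each term with $M\neq\emptyset$, by induction; for $W=\partial C$ there are no such terms. Thus $\mu(C,z)\,s_{G,C\cup W}=O(t^{|W|})$, and the claim follows because the root $\theta$ is simple.

By the claim, the cases $K=\emptyset$, $K=\{v\}$ and $K=\{v,w\}$ of \eqref{eq:cut}, where $v\in C$ and $w\in\partial C$, read
\begin{align*}
1&=\mu(C,z)\,s_{G,C}-\sum_{vw}\mu(C-v,z)\,s_{G,C\cup\{w\}}+O(t),\\
s_{G,v}&=\mu(C-v,z)\,s_{G,C}+O(1),\\
s_{G,\{v,w\}}&=\mu(C-v,z)\,s_{G,C\cup\{w\}}+O(t).
\end{align*}
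Since $\mu(C,\theta)=0$, equation \eqref{eq:deriv} gives $\mu(C,z)=it\sum_{v\in C}\mu(C-v,z)+O(t^2)$. Also, $s_{G,C}=O(t^{-1})$. Substituting into the first line, we obtain
\[1=\sum_{v\in C}it\,s_{G,v}-\sum_{vw}s_{G,\{v,w\}}+O(t).\]
Now let $t\to0$.
\end{proof}

\subsection{The proofs of Theorem~\ref{thm:formula} and Theorem~\ref{thm:finite}}

Exhausting $G$ by balls shows that $a_v$ and $m(w,v)$ are measurable, so they may be used in transports.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let each $u\in\ess$ send mass $a_v$ to each $v\in\mathcal{C}_u$. By Lemma~\ref{lem:gallai}, the root sends at most $1$. If it is essential, it receives $a_o|\mathcal{C}_o|$. So almost surely the root is not in an infinite component of $G[\ess]$. If every vertex of such a component sends unit mass to every vertex of $G$, then almost surely the root sends nothing, and hence receives nothing. Thus all components are finite almost surely.

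Next, let each $v\in\ess$ spread the mass $a_v$ evenly over $\mathcal{C}_v$. In addition, let each $w\in\partial\ess$ spread the mass $m(w,v)$ evenly over $\mathcal{C}_v$, for each of its essential neighbors~$v$. By Lemma~\ref{lem:out}(ii), the root sends $a_o+\mathbf{1}(o\in\partial\ess)$. By Lemma~\ref{lem:in}, it receives $\mathbf{1}(o\in\ess)|\mathcal{C}_o|^{-1}$. The Mass-Transport Principle gives the formula.
\end{proof}

The last step is the argument of Salez~\cite{Salez}, in the form used in~\cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By ergodicity, $\inf|\partial S|/|S|$ is almost surely equal to a constant $h>0$. Let $\theta$ be an atom of $\mathbb{E}\nu_{G,o}$, so that $p=\mathbb{P}(o\in\ess)>0$. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:in}, $\theta$ is a root of the matching polynomial of a finite graph. Let $k$ be the least number of vertices of such a graph. Then all components of $G[\ess]$ have at least $k$ vertices, so Theorem~\ref{thm:formula} gives $\mathbb{P}(o\in\partial\ess)\le p/k$.

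Let each $u\in\ess$ send mass $|\mathcal{C}_u|^{-1}$ to each vertex of $\partial\mathcal{C}_u$. An essential vertex sends at least $h$, a vertex of $\partial\ess$ receives at most $D$, and no other vertex receives anything. Hence $hp\le D\,\mathbb{P}(o\in\partial\ess)\le Dp/k$, that is, $k\le D/h$. There are finitely many graphs with at most $D/h$ vertices, so there are finitely many possible $\theta$.
\end{proof}

\section{Further remarks and a question}\label{sec:remarks}

For finite $G$ and $\theta=0$, the number $a_K$ is the probability that a uniform random maximum matching misses every vertex of $K$, and $m(w,v)$ is the probability that it contains the edge $vw$. In this case, Lemma~\ref{lem:in} reflects a familiar part of the Gallai--Edmonds theorem: in each component of $G[\ess]$, exactly one vertex is not matched within the component.

When $G$ is infinite and $C=V(G)$, Lemma~\ref{lem:gallai} gives only one half of the equality in \cite[Lemma~1.9]{BM}. We have not reproved the other half, as none of the three theorems requires it.

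The Heilmann--Lieb inequality holds for every $t>0$, but we used it only in the limit $t\to0$. This suggests looking for a quantitative form of Theorem~\ref{thm:main}.

\begin{question}
What is the best upper bound on $\nu_{G,o}([\theta-t,\theta+t])$, in terms of $t$ and $D$, that holds for all $\theta$ and all infinite connected vertex-transitive graphs $G$?
\end{question}

\end{document}
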